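\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\rE}{{\rm E}}
\newcommand{\Eas}{{\rm E}^{\rm as}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Res}{\mathop{\rm Res}}

\title{Joint eigenfunctions for the hyperbolic relativistic Calogero-Moser system:\\ A short proof of factorized asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halln\"as and Ruijsenaars proved that their joint eigenfunctions $\rE_N(b;x,y)$ for the hyperbolic relativistic Calogero-Moser system are exponentially close to a factorized sum of plane waves when the differences $y_j-y_{j+1}$ are large. We give a short proof of their estimate. It combines the action of the recursion kernel on a single plane wave with a polynomial bound that follows from Cauchy's determinant formula. The proof applies to all couplings with $0<\re b<a_++a_-$, and so removes the restriction $\re b\le\max(a_+,a_-)$ of the original theorem.
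\end{abstract}

\tableofcontents

\section{Introduction}

In three papers \cite{HR14,HR18,HR21}, cited below as I, II and III, Halln\"as and Ruijsenaars constructed and studied joint eigenfunctions $J_N$ of the hyperbolic relativistic Calogero-Moser Hamiltonians, adding one particle at a time. The main result of III (Theorem~2.4 in the arXiv numbering) gives the dominant asymptotics of a similarity transform $\rE_N$ of $J_N$, with a uniform remainder estimate. It shows that the scattering is factorized. Our aim is to prove this theorem by a shorter route.

The induction in III starts from the case $N=3$, treated in II. At each step all $N-1$ contours are moved past a family of poles, and the resulting multiple residues are computed (III Lemma~2.3). To estimate them, a second theorem on $\rE_N$ for complex $x$ is carried through the induction (III Theorem~2.5), and a family of real integrals is bounded by a further induction (III Theorem~A.1). None of these results is used or reproved here. Our induction starts at $N=1$, and its only inputs are standard properties of the hyperbolic gamma function and Cauchy's determinant formula.

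To state the result, we recall the definitions, keeping the notation of III. For $a_+,a_->0$ put
\begin{equation}
\alpha\equiv\frac{2\pi}{a_+a_-},\qquad a\equiv\frac{a_++a_-}{2},\qquad a_s\equiv\min(a_+,a_-).
\end{equation}
The coupling $b$ lies in the strip $S_a\equiv\{b\in\C\mid 0<\re b<2a\}$. With $G(z)\equiv G(a_+,a_-;z)$ the hyperbolic gamma function, we set
\begin{equation}
\xi\equiv a-\frac b2,\qquad \gamma\equiv\frac{\alpha\,\re b}{2},\qquad \phi(b)\equiv e^{i\alpha b(b-2a)/4},\qquad \cG\equiv\frac{G(ib-ia)}{\sqrt{a_+a_-}},
\end{equation}
\begin{equation}
c(b;z)\equiv\frac{G(z+ia-ib)}{G(z+ia)},\qquad C_N(b;x)\equiv\prod_{1\le j<k\le N}c(b;x_j-x_k).
\end{equation}
The argument $b$ is usually omitted, empty products equal $1$, and throughout the paper
\[
n\equiv N-1.
\]
Starting from $J_1(x,y)\equiv e^{i\alpha xy}$, the eigenfunctions are defined for $x,y\in\R^N$ by
\begin{equation}\label{JN}
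J_N(x,y)\equiv\frac{e^{i\alpha y_N(x_1+\cdots+x_N)}}{n!}\int_{\R^n}dz\,\frac{\prod_{j=1}^N\prod_{k=1}^n c(z_k-x_j-i\xi)}{C_n(z)C_n(-z)}\,J_n(z,\hat y),
\end{equation}
where $\hat y\equiv(y_1-y_N,\ldots,y_n-y_N)$. The function to be studied is
\begin{equation}\label{EN}
\rE_N(b;x,y)\equiv\big(\phi(b)\cG\big)^{N(N-1)/2}\frac{J_N(b;x,y)}{C_N(b;x)C_N(2a-b;y)}.
\end{equation}
Writing $x_\sigma\equiv(x_{\sigma(1)},\ldots,x_{\sigma(N)})$ and $u(z)\equiv-c(z)/c(-z)$, we compare it with
\begin{equation}\label{Eas}
\begin{split}
\Eas_N(x,y)&\equiv\sum_{\sigma\in S_N}\frac{C_N(x_\sigma)}{C_N(x)}\,e^{i\alpha x_\sigma\cdot y}\\
&=\sum_{\sigma\in S_N}\ \prod_{\substack{j<k\\ \sigma^{-1}(j)>\sigma^{-1}(k)}}\big(-u(x_k-x_j)\big)\cdot e^{i\alpha x_\sigma\cdot y}.
\end{split}
\end{equation}
Theorem~\ref{Thm:main} bounds $\rE_N-\Eas_N$, for any $r<a_s$, by a polynomial of degree $N(N-1)/2$ in the $|x_j|$ times $\exp(-\alpha r d_N(y))$, where
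\begin{equation}
d_N(y)\equiv\min_{1\le j<k\le N}(y_j-y_k).
\end{equation}
This is the estimate of III, now for all $b\in S_a$.

The idea is to split the $(N-1)$-particle function into its asymptotic part and a remainder \emph{before} moving any contour. By symmetry, the asymptotic part may be replaced by one plane wave. This cancels half of the weight function, after which a single contour can be moved through the full distance $r$ (Lemma~\ref{Lem:wave}). The remainder is already small, so it suffices to know that the recursion operator is bounded, up to powers of $x$, on functions holomorphic in a thin polystrip. This is Theorem~\ref{Thm:bound} in the appendix. It holds because the kernel is a bounded holomorphic function times a determinant of one-variable kernels.

Several ingredients have earlier sources. The use of the recursion, the poles we cross, and the cancellation in the residue \eqref{res} come from II and III. Trading a symmetrized plane wave for a single one against $1/C_n(-z)$ is a familiar step in spherical harmonic analysis \cite{H00}. For $b=a_\pm$, the free cases solved in I, the kernel is itself a Cauchy determinant. Such determinants also serve to reduce singular multiple integrals to one-dimensional ones in the orthogonality proofs of \cite{DKM21,BDKK3}. What we add is the above splitting and the bound that makes it effective.

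The nonrelativistic counterpart of the theorem belongs to the theory of Harish-Chandra, Heckman and Opdam \cite{H00,O95}; see \cite{BCDK25} for a recent treatment by integral representations. In the relativistic case, the duality between $x$ and $y$ has since been established in \cite{BDKK2}, and a series expansion for $N=2$ is derived in \cite{DFKSS}. We need neither. We know of no proof of the general-$N$ estimate other than that of III.

\section{Dominant asymptotics}\label{Sec2}

We begin with the facts about $G$ that we take from \cite{R97} and I Appendix~A. It is meromorphic and satisfies $G(-z)=1/G(z)$. Its zeros are the points $i(a+ka_++la_-)$ with integers $k,l\ge0$, and its pole at $-ia$ is simple with residue $i\sqrt{a_+a_-}/2\pi$. For each $r<a_s$ we have
\[
G(z)=e^{\mp i(\chi+\alpha z^2/4)}\big(1+O(e^{-\alpha r|\re z|})\big),\qquad \re z\to\pm\infty,
\]
locally uniformly in $\im z$, with $\chi$ a constant. For $b\in S_a$ these facts translate as follows.

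\begin{itemize}
\item[(i)] In the strip $-2\re\xi<\im z<a_s$, the only singularity of $c(z)$ is a simple pole at $0$, with $2\pi i\,\cG\Res_{z=0}c(z)=1$. The function $1/c(z)$ is holomorphic for $-2a<\im z<\re b$.
\item[(ii)] For each $r<a_s$ we have, locally uniformly in $(b,\im z)\in S_a\times\R$,
\[
c(b;z)=\phi(b)^{\pm1}e^{\mp\alpha bz/2}\big(1+O(e^{-\alpha r|\re z|})\big),\qquad \re z\to\pm\infty.
\]
In particular, $|c(z)|$ is comparable to $e^{-\gamma|\re z|}$ for large $|\re z|$.
\end{itemize}

Next we fix the parameters. Let $b\in S_a$, and let $r\in(0,a_s)$ satisfy $\sin\gamma r\ne0$. (This condition is removed at the end.) Choose $\delta_0$ such that
\begin{equation}\label{delta}
0<\delta_0<\min(r,\re b,\re\xi,\pi/\gamma),\qquad \sin\gamma t\neq0\ \text{ for }\ t\in[r-\delta_0,r].
\end{equation}
The letter $C$ without subscript denotes constants that never depend on $x$, $y$ or $z$. A function is called holomorphic on a closed set if it is so on a neighborhood of that set. We put
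\[
\Pi_\delta\equiv\{z\in\C\mid 0\le\im z\le\delta\},\qquad \langle x\rangle\equiv1+\sum_j|x_j|,\qquad \one\equiv(1,\ldots,1),
\]
and $x(\nu)$ denotes $x$ with its $\nu$th entry deleted.

It is useful to compare $c$ with an elementary function. Let
\begin{equation}
s(z)\equiv\sinh\gamma z,\qquad w(z)\equiv c(z)s(z).
\end{equation}
From (i), (ii) and \eqref{delta} we read off:
\begin{itemize}
\item[(iii)] The function $w$ is holomorphic and bounded for $-\delta_0\le\im z\le r$. The same is true of $1/w$ on the two strips $|\im z|\le\delta_0$ and $-r\le\im z\le-r+\delta_0$.
\end{itemize}
Since $u(z)=w(z)/w(-z)$, all ratios $C_N(x_\sigma)/C_N(x)$ are therefore holomorphic and bounded on $\Pi_{\delta_0}^N$.

We work with the following variant of $\rE_N$, in which the $y$-dependent $c$-functions are replaced by their leading terms:
\begin{equation}\label{Phi}
\Phi_N(x,y)\equiv\cG^{N(N-1)/2}\exp\Big(\alpha\xi\sum_{j<k}(y_j-y_k)\Big)\frac{J_N(x,y)}{C_N(x)}.
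\end{equation}
Its recursion involves the kernel
\begin{equation}\label{K}
\cK_N(x,z)\equiv\cG^n\,\frac{\prod_{j=1}^N\prod_{k=1}^nc(z_k-x_j)}{C_N(x)C_n(-z)}.
\end{equation}
For $N\ge2$, $\rho\in\{0,r\}$ and $0<\im x_j\le\delta_0$, we define
\begin{equation}\label{Kop}
(K_N^\rho h)(x)\equiv\int_{\R+i\rho}dz_1\int_{\R^{n-1}}dz_2\cdots dz_n\,\cK_N(x,z)h(z).
\end{equation}

\begin{proposition}\label{Prop:rec}
Let $N\ge2$ and $y=(y',0)\in\R^N$, and assume that $\Phi_n(\cdot,y')$ is polynomially bounded on $\R^n$. Then $\Phi_N(\cdot,y)$ is holomorphic on $\Pi_{\delta_0}^N$, and
\begin{equation}\label{rec}
\Phi_N(x,y)=\frac1{n!}\big(K^0_N\Phi_n(\cdot,y')\big)(x),\qquad 0<\im x_j\le\delta_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ vary over a compact subset of the domain $|\im x_j|<\re\xi$, $j=1,\ldots,N$. By (i) and (ii), the numerator in \eqref{JN} is $O(\exp(-\gamma(n+1)\sum|z_k|))$, while $1/C_n(-z)$ is $O(\exp(\gamma(n-1)\sum|z_k|))$. The remaining factor $J_n/C_n$ is polynomially bounded. Hence \eqref{JN} defines a holomorphic function on this domain, and the first assertion follows from (i) and \eqref{delta}.

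For real $\eta$, the substitution $z\to z+\eta\one$ and induction on $N$ give
\[
J_N(x+\eta\one,y)=e^{i\alpha\eta(y_1+\cdots+y_N)}J_N(x,y).
\]
By analyticity in $\eta$, this persists as long as $x$ and $x+\eta\one$ both lie in the above domain. For $0<\im x_j\le\delta_0$ we may take $\eta=-i\xi$, and we get
\[
e^{\alpha\xi(y_1+\cdots+y_n)}J_N(x,y)=\frac1{n!}\int_{\R^n}dz\,\frac{\prod_{j,k}c(z_k-x_j)}{C_n(-z)}\,\frac{J_n(z,y')}{C_n(z)}.
\]
In view of \eqref{Phi} and \eqref{K}, this is \eqref{rec}.
\end{proof}

We now apply $K^0_N$ to a plane wave. For $y=(y',0)\in\R^N$, set
\begin{equation}
e_{y'}(z)\equiv e^{i\alpha z\cdot y'},\qquad T_N(x,y)\equiv(K^0_Ne_{y'})(x),\qquad T_1\equiv1.
\end{equation}

\begin{lemma}\label{Lem:wave}
Let $N\ge2$ and $y_1\ge\cdots\ge y_n\ge y_N=0$. Then
\begin{equation}\label{wave}
|T_N(x,y)-\Eas_N(x,y)|\le C\langle x\rangle^ne^{-\alpha ry_n},\qquad 0<\im x_j\le\delta_0/2.
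\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take the $x_j$ distinct. Fix $z_2,\ldots,z_n\in\R$ and move the $z_1$-contour from $\R$ to $\R+ir$. The factors of the integrand that depend on $z_1$ are
\[
e^{i\alpha z_1y_1}\,\frac{\prod_{j=1}^Nc(z_1-x_j)}{\prod_{l=2}^nc(z_l-z_1)}.
\]
By (ii), this is $O(e^{-2\gamma|\re z_1|})$ on the tails of the strip. Since $\im(z_l-z_1)\in[-r,0]$, it follows from (i) that the only poles met are the simple poles $z_1=x_\nu$, $\nu=1,\ldots,N$. At such a pole, the denominators $c(z_l-x_\nu)$ cancel against the same factors in the numerator of \eqref{K}. Thus
\begin{equation}\label{res}
2\pi i\Res_{z_1=x_\nu}\cK_N(x,z)=U_\nu(x)\,\cK_{N-1}(x(\nu),z(1)),\qquad U_\nu(x)\equiv\frac{C_N(x_\nu,x(\nu))}{C_N(x)},
\end{equation}
with $\cK_1\equiv1$. Integrating over $z_2,\ldots,z_n$, we obtain
\begin{equation}\label{Trec}
T_N(x,y)=\sum_{\nu=1}^NU_\nu(x)e^{i\alpha x_\nu y_1}\,T_{N-1}(x(\nu),y(1))+(K_N^re_{y'})(x),
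\end{equation}
all integrals being absolutely convergent by Theorem~\ref{Thm:bound}. On the other hand, sorting the terms of \eqref{Eas} by the value $\nu=\sigma(1)$ gives
\begin{equation}\label{Erec}
\Eas_N(x,y)=\sum_{\nu=1}^NU_\nu(x)e^{i\alpha x_\nu y_1}\,\Eas_{N-1}(x(\nu),y(1)).
\end{equation}

Subtract \eqref{Erec} from \eqref{Trec}. The coefficients $U_\nu(x)e^{i\alpha x_\nu y_1}$ are bounded. On $(\R+ir)\times\Pi_{\delta_0}^{n-1}$ we have $|e_{y'}|\le e^{-\alpha ry_1}\le e^{-\alpha ry_n}$, so Theorem~\ref{Thm:bound} with $m=0$ bounds $K_N^re_{y'}$ by the right-hand side of \eqref{wave}. The lemma now follows by induction on $N$, starting from $T_1=1=\Eas_1(x,0)$.
\end{proof}

We can now prove the main result. Its restriction to $r\ge a_s/2$ and $\re b\le\max(a_+,a_-)$ is III Theorem~2.4, with the polynomial $P_N(t)=(1+t_1+\cdots+t_N)^{N(N-1)/2}$.

\begin{theorem}\label{Thm:main}
For each $N\ge2$ there is a continuous function $C(r,b)$ on $(0,a_s)\times S_a$ such that
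\begin{equation}\label{main}
|(\rE_N-\Eas_N)(b;x,y)|<C(r,b)\Big(1+\gamma\sum_{j=1}^N|x_j|\Big)^{N(N-1)/2}e^{-\alpha rd_N(y)}
\end{equation}
for all $(r,b)\in(0,a_s)\times S_a$ and all $x,y\in\R^N$ with $d_N(y)\ge0$.
\end{theorem}

\begin{proof}
We first keep $b$, $r$ and $\delta_0$ fixed as above. Put $R_N\equiv\Phi_N-\Eas_N$ and $\delta_N\equiv2^{-N}\delta_0$. We claim that for $y_1\ge\cdots\ge y_N\ge0$ the function $R_N(\cdot,y)$ is holomorphic on $\Pi_{\delta_N}^N$ and satisfies
\begin{equation}\label{claim}
|R_N(x,y)|\le C\langle x\rangle^{N(N-1)/2}e^{-\alpha rd_N(y)},\qquad x\in\Pi_{\delta_N}^N.
\end{equation}
For $N=1$ we set $d_1\equiv\infty$, and the claim holds because $R_1=0$.

Assume the claim for $n=N-1$. From \eqref{JN}, \eqref{Eas} and \eqref{Phi} we have
\begin{equation}\label{transl}
R_N(x,y)=e^{i\alpha y_N(x_1+\cdots+x_N)}R_N(x,y-y_N\one).
\end{equation}
The exponential has modulus at most $1$, so we may suppose $y=(y',0)$. The induction hypothesis applies to $y'$, and it shows that $\Phi_n=\Eas_n+R_n$ is polynomially bounded on $\R^n$. Hence Proposition~\ref{Prop:rec} is available, and $R_N$ is holomorphic on $\Pi^N_{\delta_N}$.

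The function $\cK_N(x,z)/C_n(z)$ is symmetric in $z$. Therefore
\[
\cK_N(x,z)\,\Eas_n(z,y')=\sum_{\tau\in S_n}\cK_N(x,z_\tau)\,e^{i\alpha z_\tau\cdot y'},
\]
and each of the $n!$ terms integrates to $T_N(x,y)$. So \eqref{rec} becomes
\begin{equation}\label{split}
R_N(x,y)=\frac1{n!}\big(K^0_NR_n(\cdot,y')\big)(x)+\big(T_N-\Eas_N\big)(x,y),\qquad 0<\im x_j\le\delta_N.
\end{equation}
To the first term we apply Theorem~\ref{Thm:bound} with $\delta=\delta_n$ and $m=n(n-1)/2$, and to the second Lemma~\ref{Lem:wave}. Since $m+n=N(N-1)/2$ and $d_N(y)=\min(d_n(y'),y_n)$, we obtain \eqref{claim} for $0<\im x_j\le\delta_N$. It extends to $\Pi_{\delta_N}^N$ by continuity, and the claim is proved. For real $x$, \eqref{transl} shows that the condition $y_N\ge0$ can be dropped.

To pass to $\rE_N$, note that \eqref{EN} and \eqref{Phi} give
\[
\rE_N(x,y)=M(y)\Phi_N(x,y),\qquad M(y)\equiv\prod_{j<k}\frac{\phi(b)e^{-\alpha\xi(y_j-y_k)}}{c(2a-b;y_j-y_k)}.
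\]
Using (i) and (ii) for the coupling $2a-b=2\xi$, together with $\phi(2a-b)=\phi(b)$, we find $|M(y)-1|\le Ce^{-\alpha rd_N(y)}$ for $d_N(y)\ge0$. As $\Eas_N$ is bounded for real $x$ and $y$, the identity
\[
\rE_N-\Eas_N=MR_N+(M-1)\Eas_N
\]
yields \eqref{main} for the fixed pair $(r,b)$.

Finally, let $(r_0,b_0)\in(0,a_s)\times S_a$ be arbitrary. Choose $r\in(r_0,a_s)$ with $\sin\gamma r\ne0$ at $b=b_0$, and choose $\delta_0$ as in \eqref{delta}. These choices remain admissible for $b$ in a small compact neighborhood of $b_0$. On that neighborhood the bounds in (ii) and (iii) are uniform, and hence so are the constants in Theorem~\ref{Thm:bound}, Lemma~\ref{Lem:wave} and the estimates above. Moreover, \eqref{main} for $r$ implies \eqref{main} for all smaller rates. Thus a single constant works near $(r_0,b_0)$. A partition of unity on $(0,a_s)\times S_a$ combines these local constants into a continuous function $C(r,b)$.
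\end{proof}

\appendix

\section{A polynomial bound}

Here we estimate the operators \eqref{Kop}, using only property (iii) and the choice \eqref{delta}. The point is that the bound does not deteriorate as $x$ approaches the integration contours.

\begin{theorem}\label{Thm:bound}
Let $N\ge2$, $m\ge0$, $0<\delta\le\delta_0$ and $\rho\in\{0,r\}$. Put $\Omega_0\equiv\Pi_\delta^n$ and $\Omega_r\equiv(\R+ir)\times\Pi_\delta^{n-1}$. Suppose that $h$ is holomorphic on $\Omega_\rho$ and satisfies $|h(z)|\le B\langle z\rangle^m$ there. Then the integral \eqref{Kop} converges absolutely and
\begin{equation}\label{bound}
|(K_N^\rho h)(x)|\le CB\langle x\rangle^{m+n},\qquad 0<\im x_j\le\delta/2,
\end{equation}
where $C$ is independent of $h$ and $B$.
\end{theorem}

\begin{proof}
Substituting $c=w/s$ in \eqref{K}, we get $\cK_N=DH$, with
\[
D\equiv\frac{\prod_{j<l}s(x_j-x_l)\prod_{k<l}s(z_l-z_k)}{\prod_{j,k}s(z_k-x_j)},\qquad
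H\equiv\frac{\cG^n\prod_{j,k}w(z_k-x_j)}{\prod_{j<l}w(x_j-x_l)\prod_{k<l}w(z_l-z_k)}.
\]
By (iii), $H$ is holomorphic and bounded for $(x,z)\in\Pi_{\delta/2}^N\times\Omega_\rho$. The factor $D$ is a determinant:
\begin{equation}\label{det}
D(x,z)=\pm\det\big(\kappa_j(z_k)\big)_{j,k=1}^n,
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_j(t)\equiv\coth\gamma(t-x_j)-\coth\gamma(t-x_{j+1})=\frac{s(x_j-x_{j+1})}{s(t-x_j)s(t-x_{j+1})}.
\end{equation}
To see this, take Cauchy's formula
\[
\det\Big(\frac1{Z_k-X_j}\Big)_{j,k=1}^N=\pm\frac{\prod_{j<l}(X_j-X_l)(Z_j-Z_l)}{\prod_{j,k}(Z_k-X_j)}
\]
with $X_j=e^{2\gamma x_j}$, and with $Z_k=e^{2\gamma z_k}$ for $k\le n$. Multiply the $k$th column by $2Z_k$ for $k\le n$ and the last column by $Z_N$, and let $Z_N\to\infty$. The right-hand side becomes $\pm D$. On the left, the first $n$ columns have entries $1+\coth\gamma(z_k-x_j)$, and the last consists of ones. Subtracting from each row the next one gives \eqref{det}.

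After expanding the determinant, it remains to bound the integrals of
\begin{equation}\label{term}
\kappa_{\tau(1)}(z_1)\cdots\kappa_{\tau(n)}(z_n)\,H(x,z)h(z),\qquad\tau\in S_n.
\end{equation}
They converge absolutely, since for fixed $x$ each $\kappa_j(t)$ is regular on the contours and decays exponentially as $|\re t|\to\infty$. For $g$ holomorphic and polynomially bounded on $\Pi_\delta$, the residue theorem gives
\begin{equation}\label{mu}
\int_\R\kappa_j(t)g(t)\,dt=\frac{2\pi i}{\gamma}\big(g(x_j)-g(x_{j+1})\big)+\int_{\R+i\delta}\kappa_j(t)g(t)\,dt.
\end{equation}
We view the right-hand side as the integral of $g$ against a complex measure $\mu_j$ on $\Pi_\delta$.

On the two lines $\im t=\delta$ and $\im t=r$, the choice \eqref{delta} ensures $|s(t-x_l)|\ge C^{-1}e^{\gamma|\re(t-x_l)|}$ for all $l$. Let $I_j$ be the segment joining $\re x_j$ and $\re x_{j+1}$. Then the second expression in \eqref{kappa} shows that on these lines
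\[
|\kappa_j(t)|\le C\exp\big(-2\gamma\,{\rm dist}(\re t,I_j)\big).
\]
Since $I_j\subset[-\langle x\rangle,\langle x\rangle]$, it follows that
\begin{equation}\label{moment}
\int(1+|t|)^p\,d|\mu|(t)\le C\langle x\rangle^{p+1},\qquad p\in\{0,m\},
\end{equation}
both for $\mu=\mu_j$ and for the measure $\mu=\kappa_j(t)\,dt$ on $\R+ir$.

Now apply \eqref{mu} in turn to each variable of \eqref{term} that runs over $\R$. By Fubini's theorem, the integral of \eqref{term} becomes the integral of $Hh$ against a product of $n$ measures, which is carried by $\Omega_\rho$ and whose factors all satisfy \eqref{moment}. On $\Omega_\rho$ we have $|Hh|\le CB\sum_k(1+|z_k|)^m$. Using \eqref{moment} once with $p=m$ and $n-1$ times with $p=0$, we arrive at \eqref{bound}.
\end{proof}

\end{document}
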